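\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The Failure Probability of Symmetric Rendezvous on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players are placed at random on an unmarked circle of unit circumference and must use the same randomised strategy to find each other. The least possible probability that they are still apart at time $t$, $q(t)$, is determined up to an absolute constant factor for every $t$. For $t\geq 1$, $q(t)=\Theta(t\,16^{-t})$, and this order is attained by walking along a random word of a Varshamov--Tenengolts code. For $t\leq 1$, $q(t)$ is found exactly. It is attained by Alpern's coin half tour, which is not optimal for any $t>1$. These results hold with or without a common orientation. For oriented players with $N$ labels, the same method determines the time needed for deterministic rendezvous to within $1/4$, and exactly for infinitely many $N$.
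\end{abstract}

\section{Introduction}
The failure probability of a rendezvous strategy is the probability that two players who follow it have not met by a given deadline. Alongside the expected meeting time, it is a standard criterion in rendezvous search \cite{alpern-beck99,dani16}. We determine its optimal order on the circle, for all deadlines (see Theorems~\ref{theorem: long} and~\ref{theorem: short}).

The problem goes back to Alpern \cite{alpern95} (see also \cite{alpern-gal03}). Two players move at unit speed on a circle of circumference $1$. The circle has no landmarks, and the players have no agreed roles, so only private randomness can break the symmetry between them. The classical strategy is the \emph{coin half tour}: toss a coin to choose a direction, walk half-way round, and repeat. Its expected meeting time is $3/4$, and its failure probability at time $t$ is of order $4^{-t}$. It was long conjectured to minimise the expected meeting time, until Du \cite{du26} recently showed that it does not. For which deadlines, then, is it the best strategy, and how much better can one do at the others?

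A first attempt is to toss the coin twice as often. With a toss every quarter tour there are $16^t$ itineraries by time $t$, instead of $4^t$. The trouble is that two different itineraries need not produce a meeting. If the players' disagreements alternate in direction, then whatever one disagreement gains the next one undoes. With independent tosses the failure probability is of order $(3/4)^{4t}$, which is worse than before.

One checksum repairs this. Write the itinerary as a binary word $w_1\ldots w_k$, and allow only the words with a prescribed value of $\sum_j jw_j$ modulo $k+1$. These words form a Varshamov--Tenengolts code \cite{varshamov65}. Any two of them produce a meeting, and they can be made to comprise a fraction $1/(k+1)$ of all words. The failure probability drops to $\mathcal O(t\,16^{-t})$.

Our main contribution is the matching lower bound, which applies to all strategies, including those that stop, slow down, or turn at arbitrary times. We round each path to a list of $k+1$ binary words, where $k$ is about $4t$. By the Cauchy--Schwarz inequality, the lists of two independent paths have many words in common on average. This alone is not enough, because two paths can share many words and still be almost certain to meet. We therefore perturb each path at random, by about $1/k$, before rounding it. After the perturbation, the expected number of shared words is at most a constant times $k$ times the probability of failure.

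The closest earlier work is that of Du \cite{du26}, who gives bounds on the optimal expected meeting time. His theorem implies that the coin half tour is suboptimal at some deadline. We do not claim to improve his bounds, and we do not determine the optimal expected time. For the failure probability, we are not aware of an earlier determination of even the exponential rate. Players with distinct roles on the circle were studied by Howard \cite{howard99} and Alpern \cite{alpern00}. Dani et al.~\cite{dani16} studied the failure probability on the complete graph by means of ``rendezvous codes'', and families of itineraries that meet pairwise are also used on the line \cite{han08,line26}. Dessmark et al.~\cite{dessmark06} found the order of magnitude of the deterministic rendezvous time on a ring, which is logarithmic in the label. For our version of that problem, Theorem~\ref{theorem: labels} gives the leading constant and the second-order term. Several ingredients of the lower bound are classical: the approximation of Lipschitz functions by zigzags is due to Kolmogorov and Tikhomirov \cite{kolmogorov59}, our lists are simplices of Freudenthal's triangulation \cite{freudenthal42}, the count resembles Levenshtein's bound for deletion codes \cite{levenshtein66}, and the random chains are those of Lubell \cite{lubell66}.

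\section{Definitions and results}
\subsection{Symmetric rendezvous}
A \emph{path} is a $1$-Lipschitz function $x\colon[0,\infty)\to\mathbb R$ with $x(0)=0$. It records a player's clockwise displacement on the circle $\mathbb R/\mathbb Z$. A \emph{strategy} is a Borel probability measure on the set of paths, with the topology of locally uniform convergence.

The two players draw paths $X$ and $Y$ independently from the same strategy. Their initial offset $U$ is uniform on $[0,1)$ and independent of $(X,Y)$. The meeting time is
\[
T=\inf\{t\geq 0: U+X(t)-Y(t)\in\mathbb Z\}.
\]
The optimal failure probability at deadline $t$ is
\[
q(t)=\inf P(T>t),
\]
where the infimum is over all strategies.

\subsection{Orientation}
The definition above lets the players agree on which direction is clockwise. Without such an agreement, each path is multiplied by an independent fair sign. This amounts to allowing only strategies that are invariant under $x\mapsto -x$, which we call \emph{unoriented}. Let $\tilde q(t)$ be the infimum of $P(T>t)$ over unoriented strategies. Clearly $q(t)\leq\tilde q(t)$.

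\subsection{The coin half tour}
In the coin half tour, the velocities on the intervals $[m/2,(m+1)/2]$, $m=0,1,\ldots$, are independent fair signs. This strategy is unoriented, and its failure probability is
\[
h\left(\tfrac m2+s\right)=2^{-m}(1-s),\qquad m=0,1,\ldots,\quad 0\leq s\leq\tfrac12.
\]

\subsection{Labelled players}
Suppose that the players agree on clockwise and carry distinct labels from $\{1,\ldots,N\}$, each knowing only her own label. A deterministic algorithm assigns a path to every label. Let $\tau(N)$ be the infimum of the times $t$ for which some algorithm guarantees $T\leq t$, for every two distinct labels and every initial offset.

\subsection{Our results}
The main theorem gives the order of the optimal failure probability at long deadlines.
\begin{thm}\label{theorem: long}
For every $t\geq 1$,
\[
\tfrac1{40}\,t\,16^{-t}\leq q(t)\leq\tilde q(t)\leq 16\,t\,16^{-t}.
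\]
\end{thm}
Thus the time needed to bring the failure probability down to $\epsilon$ is
\[
\tfrac14\left(\log_2\tfrac1\epsilon+\log_2\log_2\tfrac1\epsilon\right)+\mathcal O(1),\qquad\text{as }\epsilon\to0,
\]
which is asymptotically half of what the coin half tour needs. The strategies behind the upper bound attain it for every initial offset, so the theorem also holds when an adversary places the players. We do not know the best constants.

At short deadlines we have the exact value.
\begin{thm}\label{theorem: short}
For every $0\leq t\leq 1$,
\[
q(t)=\tilde q(t)=h(t)=\max\left\{1-t,\ \tfrac34-\tfrac t2\right\}.
\]
For every $t>1$, $\tilde q(t)<h(t)$.
\end{thm}

The optimal strategy has to depend on the deadline, although the optimal exponential rate can be reached without knowing it.
\begin{thm}\label{theorem: uniform}
With or without a common orientation, no strategy is optimal at both of the deadlines $\frac12$ and $\frac32$.

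There is, however, one unoriented strategy for which
\[
P(T>t)\leq 16^{-t+\mathcal O(\sqrt t\log t)},\qquad\text{as }t\to\infty.
\]
\end{thm}

For labelled players the two bounds almost coincide.
\begin{thm}\label{theorem: labels}
Let $k\geq1$ and $N\geq 2$ be integers. If $N>2^k/(k+1)$, then $\tau(N)\geq k/4$. If $N\leq\lceil 2^k/(k+1)\rceil$, then $\tau(N)\leq k/4$.
\end{thm}
This confines $\tau(N)$ to an interval of length $1/4$, and gives
\[
\tau(N)=\tfrac14\left(\log_2N+\log_2\log_2N\right)+\mathcal O(1).
\]
When $k+1$ is not a power of $2$, it gives the exact value $\tau(\lceil 2^k/(k+1)\rceil)=k/4$.

\section{Preliminaries}
\subsection{The range of the relative displacement}
For a continuous function $f$, write
\[
\|f\|_t=\max_{[0,t]}f-\min_{[0,t]}f.
\]
\begin{lem}\label{lemma: range}
For every strategy and every $t\geq0$,
\[
P(T>t)=E\left[(1-\|X-Y\|_t)^+\right].
\]
Two paths $x,y$ meet by time $t$ from every initial offset if and only if $\|x-y\|_t\geq1$.
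\end{lem}
\begin{proof}
The image of $[0,t]$ under $y-x$ is a closed interval of length $\|x-y\|_t$. The players meet by time $t$ exactly when $U$ lies in the projection of this interval to $\mathbb R/\mathbb Z$.
\end{proof}

Players who have made one half tour without meeting must have walked the same way, and so they have acquired a common orientation.
\begin{lem}\label{lemma: half tour}
For every strategy $\mu$ there is an unoriented strategy $\mu'$ such that
\[
P_{\mu'}\left(T>t+\tfrac12\right)=\tfrac12P_\mu(T>t),\qquad t\geq0.
\]
In particular, $\tilde q(t+\frac12)\leq\frac12q(t)$.
\end{lem}
\begin{proof}
Draw a fair sign $\epsilon$ and, independently, $X\sim\mu$. Move with velocity $\epsilon$ for time $\frac12$, and then follow $\epsilon X$. If the players draw opposite signs, they meet by time $\frac12$. Otherwise, their relative displacement is zero until time $\frac12$, and thereafter it follows $\pm(X-Y)$.
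\end{proof}

\subsection{Varshamov--Tenengolts codes}
For a word $w\in\{0,1\}^k$, let $S_w\colon[0,k]\to\mathbb R$ be the linear interpolation of the partial sums $S_w(j)=w_1+\cdots+w_j$. The \emph{checksum} of $w$ is
\[
\sigma(w)=\sum_{j=0}^kS_w(j)\pmod{k+1}.
\]
Since $\sigma(w)\equiv-\sum_jjw_j$, the words with a given checksum form a Varshamov--Tenengolts code.

The word $w$ defines a path $x_w$ on $[0,k/4]$, which moves with velocity $2w_j-1$ during the $j$th interval of length $\frac14$. We extend it to later times arbitrarily. For two words $v,w$ and $0\leq s\leq k$,
\begin{equation}\label{equation: words}
\|x_v-x_w\|_{s/4}=\tfrac12\|S_v-S_w\|_s.
\end{equation}
\begin{lem}\label{lemma: code}
For every $k\geq1$ there is a set $C_k\subset\{0,1\}^k$ of at least $2^k/(k+1)$ words such that $\|x_v-x_w\|_{k/4}\geq1$ for all distinct $v,w\in C_k$.
\end{lem}
\begin{proof}
Let $C_k$ be a largest set of words with a common checksum. Suppose that $v\neq w$ and $\|x_v-x_w\|_{k/4}<1$. At integer times, $S_v-S_w$ is integer-valued and starts at $0$, and by \eqref{equation: words} its range is $1$. After exchanging $v$ and $w$ if necessary, it takes exactly the values $0$ and $1$. Therefore
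\[
1\leq\sum_{j=0}^k\left(S_v(j)-S_w(j)\right)\leq k,
\]
and $\sigma(v)\neq\sigma(w)$.
\end{proof}

\section{Proofs}
We begin with the perturbed rounding on which the lower bounds of Theorems~\ref{theorem: long} and~\ref{theorem: labels} rest. Fix $t>0$ and integers $k\geq1$, $M\geq3$ such that
\begin{equation}\label{equation: parameters}
k\geq 4t\,\frac{M+3}{M-2},
\end{equation}
and put $\lambda=2+6/M$. Given a path $x$, define
\[
z(s)=\frac s2+\lambda\,x\left(\frac{st}k\right),\qquad 0\leq s\leq k.
\]
By \eqref{equation: parameters}, $\lambda t/k\leq\frac12-\frac1M$, so all difference quotients of $z$ lie in $[\frac1M,1-\frac1M]$.

Let $\xi_0,\ldots,\xi_k$ be independent and uniform on $[0,1)$, and set
\[
n_j=\lfloor Mz(j)\rfloor,\qquad\zeta_j=\frac{n_j+\xi_j}M,\qquad j=0,\ldots,k.
\]
Since $1\leq n_j-n_{j-1}\leq M-1$, we have
\begin{equation}\label{equation: perturbation}
0<\zeta_j-\zeta_{j-1}<1\qquad\text{and}\qquad|\zeta_j-z(j)|<\frac1M.
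\end{equation}
Hence, for each $i\in\{0,\ldots,k\}$, the increments of the sequence
\[
j\mapsto\lfloor\zeta_j-\zeta_i\rfloor,\qquad j=0,\ldots,k,
\]
form a word $w^i\in\{0,1\}^k$. The \emph{list} of $x$ is the random set
\[
W(x)=\{w^0,\ldots,w^k\}.
\]
Whenever two or more lists are considered, they use independent copies of the $\xi_j$.

We need two descriptions of $w^i$. The first is combinatorial. Write $\{\cdot\}$ for the fractional part. The numbers $\{\zeta_j\}$ are almost surely distinct, and we assume that they are. Let
\[
A_i=\left\{j:\{\zeta_j\}<\{\zeta_i\}\right\},\qquad g_j=\lfloor\zeta_j\rfloor=\lfloor n_j/M\rfloor.
\]
The integers $g_j$ are not random, and $\lfloor\zeta_j-\zeta_i\rfloor=g_j-g_i-\mathbf 1_{A_i}(j)$. Therefore
\begin{equation}\label{equation: subsets}
S_{w^i}(j)=g_j-\mathbf 1_{A_i}(j)+c_i,\qquad j=0,\ldots,k,
\end{equation}
for an integer $c_i$ that does not depend on $j$. Summing over $j$ gives
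\begin{equation}\label{equation: checksum}
\sigma(w^i)\equiv\sum_{j=0}^kg_j-|A_i|\pmod{k+1}.
\end{equation}
As $i$ varies, $|A_i|$ takes each of the values $0,\ldots,k$ once. Thus $W(x)$ consists of $k+1$ words, exactly one with each checksum.

The second description is geometric. Let $H_i$ be the linear interpolation of $j\mapsto\lfloor\zeta_j-\zeta_i\rfloor$, which differs from $S_{w^i}$ by a constant, and let
\[
r_i(s)=z(s)-H_i(s)-\zeta_i.
\]
On each interval $[j-1,j]$ the slope of $H_i$ is $0$ or $1$, while the difference quotients of $z$ lie in $[0,1]$. So $r_i$ is monotone on each of these intervals. At the integers,
\begin{equation}\label{equation: residual}
r_i(j)=\{\zeta_j-\zeta_i\}+z(j)-\zeta_j.
\end{equation}
Together with \eqref{equation: perturbation}, this yields
\begin{equation}\label{equation: corridor}
-\frac1M<r_i(s)<1+\frac1M,\qquad0\leq s\leq k.
\end{equation}

\subsection{Proof of Theorem~\ref{theorem: long}}
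For the upper bound, let $k=\lfloor4t\rfloor$ and let each player follow a uniformly random word of $C_k$. By Lemmata~\ref{lemma: range} and~\ref{lemma: code}, they can fail only by drawing the same word. Therefore, for $t\geq\frac14$,
\[
q(t)\leq(k+1)2^{-k}\leq(8t+2)16^{-t}.
\]
By Lemma~\ref{lemma: half tour}, for $t\geq1$,
\[
\tilde q(t)\leq\tfrac12q\left(t-\tfrac12\right)\leq(16t-4)16^{-t}.
\]

The lower bound follows from the next lemma, which compares the overlap of two lists with the probability that the two paths fail to meet.
\begin{lem}\label{lemma: overlap}
Assume \eqref{equation: parameters}. For every two paths $x$ and $y$,
\[
E\,|W(x)\cap W(y)|\leq8(M+3)\left(1-\|x-y\|_t\right)^+.
\]
\end{lem}
\begin{proof}
Unprimed symbols refer to $x$ and primed symbols to $y$. Put
\[
\omega=\|z-z'\|_k=\lambda\|x-y\|_t,\qquad Q=M(\lambda-\omega)=2(M+3)\left(1-\|x-y\|_t\right).
\]
Group the indices $i\in\{0,\ldots,k\}$ by the residue of $n_i$ modulo $M$. We show that at most $2Q^+$ groups can contain an index $i$ with $w^i\in W(y)$, and that each group contains fewer than two such indices in expectation.

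\emph{The number of groups.} Let $a$ and $b$ be points of $[0,k]$ at which $z-z'$ attains its minimum and its maximum, respectively. These points are not random. Suppose that $w^i$ equals the word of $W(y)$ with index $l$. Then $H_i-H'_l$ is constant, so $r_i-r'_l$ differs from $z-z'$ by a constant. By \eqref{equation: corridor},
\[
\omega=r_i(b)-r_i(a)+r'_l(a)-r'_l(b)<2+\frac3M-r_i(a).
\]
Since $r_i$ is monotone between consecutive integers, there is $j\in\{\lfloor a\rfloor,\lceil a\rceil\}$ with $r_i(j)\leq r_i(a)$. For this $j$, \eqref{equation: residual} and \eqref{equation: perturbation} give
\[
\{\zeta_j-\zeta_i\}<2+\frac4M-\omega.
\]
Let $\rho\in\{0,\ldots,M-1\}$ be the residue of $n_j-n_i$. If $\rho\geq1$, then
\[
\{\zeta_j-\zeta_i\}=\frac{\rho+\xi_j-\xi_i}M>\frac{\rho-1}M,
\]
and the inequality $\{\zeta_j-\zeta_i\}>(\rho-1)/M$ is trivial if $\rho=0$. Combining the two estimates,
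\[
\rho+1<M(2-\omega)+6=Q.
\]
At most $Q^+$ non-negative integers $\rho$ satisfy this, and there are at most two choices of $j$. So $n_i$ belongs to one of at most $2Q^+$ residue classes, which depend only on $x$ and $y$.

\emph{The contribution of one group.} Fix $\beta\in\{0,\ldots,M-1\}$, and let
\[
B=\{j:n_j\bmod M=\beta\},\qquad A=\{j:n_j\bmod M<\beta\}.
\]
Suppose that $m=|B|\geq1$. For $p=0,\ldots,m-1$, let $i_p$ be the element of $B$ with the $(p+1)$st smallest value of $\xi_j$. Since
\[
\{\zeta_j\}=\frac{(n_j\bmod M)+\xi_j}M,
\]
the set $A_{i_p}$ is the union of $A$ and a uniformly random $p$-element subset of $B$.

The indicators of two different sets of the same size do not differ by a constant. So, by \eqref{equation: subsets}, $w^{i_p}$ is uniformly distributed over $\binom mp$ distinct words. By \eqref{equation: checksum}, all of these words have the same checksum. The list $W(y)$ is independent of $w^{i_p}$ and contains only one word with that checksum. Therefore
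\[
P\left(w^{i_p}\in W(y)\right)\leq\binom mp^{-1}.
\]
Since $\binom mp\geq m$ for $1\leq p\leq m-1$, the expected number of $i\in B$ with $w^i\in W(y)$ is at most
\[
\sum_{p=0}^{m-1}\binom mp^{-1}\leq1+\frac{m-1}m<2.
\]

Summing over the residue classes found in the first step gives the bound $4Q^+$, as required.
\end{proof}

Now fix any strategy. The lists $W(X)$ and $W(Y)$ are independent and identically distributed, and each has $k+1$ elements. By the Cauchy--Schwarz inequality,
\[
E\,|W(X)\cap W(Y)|=\sum_{w\in\{0,1\}^k}P\left(w\in W(X)\right)^2\geq\frac{(k+1)^2}{2^k}.
\]
Lemmata~\ref{lemma: range} and~\ref{lemma: overlap} then give
\[
P(T>t)\geq\frac{(k+1)^2}{8(M+3)2^k}.
\]
Take $k=\lceil4t\rceil+1$ and $M=\lceil20t\rceil+2$. Condition \eqref{equation: parameters} holds, because
\[
4t\,\frac{M+3}{M-2}=4t+\frac{20t}{M-2}\leq4t+1\leq k.
\]
Moreover, $M+3\leq5k$, $k\geq4t$, and $2^k\leq4\cdot16^t$. Hence
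\[
P(T>t)\geq\frac k{40\cdot2^k}\geq\frac t{40}\,16^{-t}.\qquad\qed
\]

\subsection{Proof of Theorem~\ref{theorem: short}}
Since $h(t)=\max\{1-t,\frac34-\frac t2\}$ on $[0,1]$, the first part follows from the next lemma.
\begin{lem}\label{lemma: short}
For every strategy and every $t\geq0$,
\[
P(T>t)\geq\max\left\{1-t,\ \tfrac34-\tfrac t2\right\}.
\]
\end{lem}
\begin{proof}
Let $V=\int_0^t|\dot X-\dot Y|\,ds$ be the total variation of $X-Y$ on $[0,t]$. For $u,v\in[-1,1]$ we have $|u-v|\leq1-uv$. By independence,
\begin{equation}\label{equation: variation}
E\|X-Y\|_t\leq E[V]\leq\int_0^t\left(1-(E[\dot X(s)])^2\right)ds\leq t.
\end{equation}
With Lemma~\ref{lemma: range}, this gives $P(T>t)\geq1-t$.

For the second bound, let $d=X(t)-Y(t)$, and let $\delta\in[0,1]$ be the distance from $d$ to $2\mathbb Z$. We claim that
\begin{equation}\label{equation: two metrics}
\min\{1,\|X-Y\|_t\}\leq\tfrac12(V+\delta).
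\end{equation}
The range of $X-Y$ is at most the larger of its positive and negative variations, which is $\frac12(V+|d|)$. This proves \eqref{equation: two metrics} when $|d|\leq1$. When $|d|>1$, we have $V+\delta\geq|d|+\delta\geq2$, and \eqref{equation: two metrics} holds again.

Next, $\delta$ is the probability that a uniformly random semicircle of $\mathbb R/2\mathbb Z$ contains exactly one of the points $X(t)$ and $Y(t)$. A fixed set contains exactly one of two i.i.d.\ points with probability at most $\frac12$. Therefore $E[\delta]\leq\frac12$. Taking expectations in \eqref{equation: two metrics} gives $P(T\leq t)\leq\frac t2+\frac14$.
\end{proof}

For the second part, one strategy covers a full period of the coin half tour.
\begin{lem}\label{lemma: ten words}
There is an unoriented strategy with $P(T>t)<h(t)$ for all $t\in(1,\frac32]$.
\end{lem}
\begin{proof}
Consider the words
\[
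a=000000,\quad b=000011,\quad c=001111,\quad d=011001,\quad e=011010,
\]
and their complements $\bar a,\ldots,\bar e$. Give probability $\frac18$ to each of $a,b,\bar a,\bar b$, and probability $\frac1{12}$ to each of the other six words. Follow the corresponding path until time $\frac32$, and then stop. Since complementing a word negates its path, this strategy is unoriented.

The players draw the same word with probability $\frac4{64}+\frac6{144}=\frac5{48}$. For distinct words $v,w$, the table shows the conditional failure probability $(1-\frac12\|S_v-S_w\|_j)^+$ at time $j/4$. Each row stands for four ordered pairs, obtained by exchanging the two words and by complementing both.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|ccc}
v,w&P(v)P(w)&j=4&j=5&j=6\\\hline
a,b&1/64&1&1/2&0\\
d,e&1/144&1&1/2&1/2\\
c,d&1/144&1/2&0&0\\
c,e&1/144&1/2&1/2&0\\
c,\bar d&1/144&1/2&1/2&0\\
c,\bar e&1/144&1/2&0&0
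\end{array}
\]
All other pairs of distinct words have met by time $1$. Indeed, either their four-letter prefixes differ in weight by at least two, or these prefixes are $\{0011,1100\}$ or $\{0110,1001\}$. Summing,
\[
P(T>1)=\tfrac14,\qquad P\left(T>\tfrac54\right)=\tfrac{17}{96},\qquad P\left(T>\tfrac32\right)=\tfrac{17}{144}.
\]
The corresponding values of $h$ are $\frac14$, $\frac{18}{96}$, and $\frac{18}{144}$. For any two words, $\|S_v-S_w\|_s$ is an integer at integer $s$ and is affine in between. So $P(T>t)$ is affine on $[1,\frac54]$ and on $[\frac54,\frac32]$. The same is true of $h$, and the lemma follows.
\end{proof}

It remains to treat $t>\frac32$. If $\tilde q(t-\frac12)<h(t-\frac12)$, then Lemma~\ref{lemma: half tour} gives
\[
\tilde q(t)\leq\tfrac12q\left(t-\tfrac12\right)<\tfrac12h\left(t-\tfrac12\right)=h(t).
\]
Induction, starting from Lemma~\ref{lemma: ten words}, completes the proof.\qed

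\subsection{Proof of Theorem~\ref{theorem: uniform}}
Suppose that a strategy is optimal at deadline $\frac12$, in either model. By Theorem~\ref{theorem: short}, $P(T>\frac12)=\frac12$. Since $\|X-Y\|_{1/2}\leq1$, all the inequalities in \eqref{equation: variation} are then equalities, with $t=\frac12$.

Equality in the first of them means that $X-Y$ is almost surely monotone on $[0,\frac12]$. Since $|u-v|<1-uv$ for $u,v\in(-1,1)$, equality in the other two means that $\dot X(s)$ is a fair sign for almost every $s\in[0,\frac12]$. By monotonicity, for almost every pair $(s,s')$,
\begin{multline*}
0=P\left(\dot X(s)>\dot Y(s),\ \dot X(s')<\dot Y(s')\right)\\
=P\left(\dot X(s)=1,\ \dot X(s')=-1\right)P\left(\dot X(s)=-1,\ \dot X(s')=1\right).
\end{multline*}
The last two factors are equal, because both signs are fair. So both vanish, and by Fubini's theorem the strategy begins with a half tour in a fair random direction.

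For each of the two directions, the probability that both players choose it is $\frac14$. Given this event, their offset at time $\frac12$ is still $U$, and their continuations are i.i.d. Hence
\[
P\left(T>\tfrac32\right)\geq\tfrac12q(1)=\tfrac18>\tfrac{17}{144}\geq\tilde q\left(\tfrac32\right)\geq q\left(\tfrac32\right),
\]
and the strategy is not optimal at deadline $\frac32$.

For the second part, let each player follow independent uniformly random words of $C_1,C_2,C_3,\ldots$, one after the other. The first $m$ words are completed at time $t_m=m(m+1)/8$. By Lemma~\ref{lemma: code}, the players meet as soon as they complete two different words. So, for $t_m\leq t<t_{m+1}$,
\[
P(T>t)\leq\prod_{k=1}^m\frac{k+1}{2^k}=(m+1)!\,16^{-t_m}\leq(m+1)!\,2^{m+1}\,16^{-t}.
\]
As $m=\mathcal O(\sqrt t)$, this is the required bound. Lemma~\ref{lemma: half tour} makes the strategy unoriented at the cost of a constant factor.\qed

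\subsection{Proof of Theorem~\ref{theorem: labels}}
If $N\leq\lceil2^k/(k+1)\rceil$, assign distinct words of $C_k$ to the labels. Lemmata~\ref{lemma: range} and~\ref{lemma: code} give $\tau(N)\leq k/4$.

Conversely, suppose that the paths $x_1,\ldots,x_N$ guarantee a meeting by some time $t<k/4$. By Lemma~\ref{lemma: range}, $\|x_i-x_j\|_t\geq1$ for all $i\neq j$. Choose $M$ large enough for \eqref{equation: parameters} to hold. By Lemma~\ref{lemma: overlap}, the lists $W(x_1),\ldots,W(x_N)$ are almost surely pairwise disjoint. Each consists of $k+1$ words of length $k$, and therefore $N(k+1)\leq2^k$.\qed

\end{document}
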